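# A short proof of the 4/3 lower bound for the diameter of LPS graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sardari proved that the bipartite Lubotzky–Phillips–Sarnak graphs of prime level, and certain non-bipartite ones of composite level, have diameter at least $\frac43\log_p n-O(1)$. We replace his four-case proof by a single comparison of two walks of equal length, with no loss in the constant. Changing one vertex in the argument gives the 4/3 bound for the non-bipartite graphs of prime level, which he left open.

## 1. Background and results

### The graphs

Let $p\equiv1\pmod 4$ be prime. Let $m>1$ be odd and prime to $p$, and suppose $\iota^2\equiv-1\pmod m$. For an integral quaternion $x=a+bi+cj+dk$ put

$$N(x)=a^2+b^2+c^2+d^2,\qquad M(x)=\begin{pmatrix}a+\iota b&c+\iota d\\-c+\iota d&a-\iota b\end{pmatrix}\bmod m .$$

The map $M$ is a ring homomorphism with $\det M(x)\equiv N(x)$. Since $2\iota$ is invertible, $M(x)$ determines $x$ modulo $m$, and likewise modulo any divisor of $m$.

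Let $S$ be the set of the $p+1$ quaternions of norm $p$ with $a>0$ odd and $b,c,d$ even. The graph $X=X_{p,m}$ of [LPS, L], found independently by Margulis [M], is defined in two cases.

* **Bipartite case.** Here $m$ is prime and $p$ is not a square modulo $m$. Then $X$ is the Cayley graph of $\mathrm{PGL}_2(\mathbb Z/m)$ with generators $M(s)$, $s\in S$.
* **Non-bipartite case.** Here $p$ is a square modulo $m$. Then $X$ is the Cayley graph of $\mathrm{PSL}_2(\mathbb Z/m)$ with generators $M(s)/\sqrt p$, $s\in S$.

For composite $m$, our proofs work whether $\mathrm{PSL}_2$ means $\mathrm{SL}_2$ modulo $\pm I$ or modulo all its scalars.

Throughout, $D$ is the diameter of $X$, and $q>1$ is a prime power dividing $m$. Thus $q=m$ in the bipartite case.

### What was known

Counting gives $D\ge\log_p|X|-O(1)$, and the Ramanujan property gives $D\le2\log_p|X|+O(1)$ [LPS]. The best lower bound I know of is the main theorem of Sardari [S, Theorem 1.1]. It says that if $X$ is bipartite, or if $q\ne m$, then

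$$D>\tfrac43\log_p n-4\log_p\frac mq-\tfrac23\log_p2,\qquad n=\frac{m^3-m}{2}.\tag{1}$$

Sardari takes this $n$ as the number of vertices in both cases. In the bipartite case it is really the size of one side. This affects only the additive constant; see Section 4.

His proof consists of four separate arguments by contradiction. One treats the bipartite case. The other three concern two vertices $U$ and $W$: they rule out an even distance to $U$, an even distance to $W$, and two odd distances. The later function-field version [SZ, §2] has the same four cases. I know of no simpler proof in the literature.

Neither lower-bound proof covers the non-bipartite graphs of prime level. Sardari conjectures that $D\sim\frac43\log_p|X|$ for all prime levels, and expects a variant of his argument to give the lower bound [S, Remark 1.3].

### What is new

The first contribution is a short, direct proof of Sardari's theorem, in the following form.

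**Theorem 1.** *If $X$ is bipartite, or if $q\neq m$, then $p^D>q^4/4$.*

For every $n\le m^3/2$, the right side of (1) is at most $\log_p(q^4/4)$. So Theorem 1 gives (1) in both cases. In the non-bipartite case it also gives (1) with the exact number of vertices, which is less than $m^3/2$.

The second contribution removes the hypothesis of Theorem 1. As far as I know, this result is new.

**Theorem 2.** *In all cases $p^D>q^4/16$. In particular, if $m$ is a prime or a prime power, then*

$$D>\tfrac43\log_p|X|-\tfrac83\log_p2 .$$

This proves the lower-bound half of Sardari's conjecture. Since $2^{8/3}<13$, it gives $D\ge\lfloor\frac43\log_p|X|\rfloor$ at all these levels when $p\ge13$. In [S, Corollary 1.2] that inequality is obtained for $p>1250$, at levels equal to five times a prime power.

**Credit.** Reducing the norm equation modulo $q^2$ comes from the girth bound in [LPS]. The vertices $U,W$ and the comparison of an odd coordinate with an even one come from [S]. The new observation is that the identity can be treated as a third target. Among three walks, two have lengths of equal parity, and it does not matter which two. So even and odd lengths need no separate treatment. We also allow backtracking, and do not use the correspondence between non-backtracking paths and primitive quaternions.

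## 2. Proof of Theorem 1

We may assume $X$ is connected, since otherwise $D=\infty$. All walks start at the identity $I$. A walk with steps $s_1,\dots,s_\ell\in S$ has a *product*

$$x=s_1\cdots s_\ell=a+bi+cj+dk .$$

Each step has norm $p$ and is congruent to $1$ modulo $2$. Hence

$$a^2+b^2+c^2+d^2=p^\ell,\qquad a\text{ is odd},\qquad b,c,d\text{ are even}.\tag{2}$$

The walk ends at $M(x)$, up to a unit scalar. We can *pad* a walk by appending two steps $s,\bar s$. This adds $2$ to its length, multiplies $x$ by $p$, and keeps its endpoint.

**Lemma.** *Let $R$ be a positive integer prime to $q$. If distinct integers $h,h'\in[0,\sqrt R]$ satisfy $h^2\equiv h'^2\equiv R\pmod{q^2}$, then $R>q^4/4$.*

*Proof.* We have $q^2\mid(h-h')(h+h')$, and both factors are nonzero. Their sum $2h$ is prime to $q$, so the prime power $q^2$ divides one of them. Hence $q^2\le h+h'<2\sqrt R$. ∎

*Proof of Theorem 1.* Take shortest walks to

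$$I,\qquad W=M(j)=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{and, if }q\ne m,\quad U=\begin{pmatrix}1&q\\0&1\end{pmatrix}.$$

The first is the empty walk. For each of these walks, padded or not, three coordinates of the product are divisible by $q$, as the table shows. Let $h$ be the absolute value of the fourth. The last row holds because $U$ is scalar modulo $q$ but not modulo $m$.

| Endpoint | Divisible by $q$ | Fourth coordinate, by (2) |
|---|---|---|
| $W$ | $a,b,d$ | $h$ is even |
| $I$ | $b,c,d$, all zero | $h$ is odd and $h^2=p^\ell$ |
| $U$ | $b,c,d$, not all zero | $h$ is odd and $h^2<p^\ell$ |

In every row, (2) gives $h^2\le p^\ell$ and $h^2\equiv p^\ell\pmod{q^2}$.

Two of the walks have lengths of equal parity. If $q\ne m$, this is because there are three walks. If $X$ is bipartite, the congruence forces both lengths to be even.

Pad the shorter of these two walks until both have the same length $\ell\le D$. By the table, their values of $h$ differ. The Lemma with $R=p^\ell$ gives $p^D\ge p^\ell>q^4/4$. ∎

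This completes the proof of Sardari's theorem. The remaining sections go beyond it.

## 3. Proof of Theorem 2

At prime level there is no vertex $U$. We use the unit quaternion $(1+i+j+k)/2$ in its place.

Write $\langle x,u\rangle$ for the dot product on $\mathbb Z^4$. Suppose a walk with product $x$ ends at a unit multiple of $M(u)$, where $u$ is an integral quaternion. Then $x\equiv\lambda u\pmod q$ for some integer $\lambda$. In Lagrange's identity

$$N(x)N(u)-\langle x,u\rangle^2=\sum_{\alpha<\beta}(x_\alpha u_\beta-x_\beta u_\alpha)^2,$$

every bracket on the right is therefore divisible by $q$. So, if the walk has length $\ell$, then $h=|\langle x,u\rangle|$ satisfies

$$h^2\le N(u)p^\ell,\qquad h^2\equiv N(u)p^\ell\pmod{q^2}.\tag{3}$$

Take $u=2$, $u=2j$ and $u=1+i+j+k$. Each has norm $4$, so $M(u)/2$ has determinant $1$ and is a vertex. Walks to these three vertices have, respectively,

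$$h=|2a|\equiv2\pmod 4,\qquad h=|2c|\equiv0\pmod4,\qquad h=|a+b+c+d|\ \text{ odd}.$$

Take a shortest walk to each. Two of the three can be padded to a common length $\ell\le D$, and their values of $h$ differ. By (3), the Lemma applies with $R=4p^\ell$. Hence $p^D>q^4/16$.

Now let $m=q$. In the non-bipartite case $|X|<q^3/2$, so $p^D>2^{-8/3}|X|^{4/3}$. In the bipartite case $|X|<q^3$, and Theorem 1 gives the stronger bound $p^D>2^{-2}|X|^{4/3}$. ∎

For example, $61^4/16>5^8$, so $X_{5,61}$ has diameter at least $9$. This is the exact diameter computed in [S, Table 2].

## 4. The vertex count in the bipartite case

The bipartite graph has $q^3-q$ vertices, whereas [S, §2] substitutes $|X|=(q^3-q)/2$. In terms of the full count, both Sardari's argument and Theorem 1 give

$$D>\tfrac43\log_p|X|-2\log_p2 .$$

In particular $D\ge\lfloor\frac43\log_p|X|\rfloor$ for every $p$.

Sardari asserts his bound for the distance from $I$ to $W$, and that assertion needs the halved count. Indeed,

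$$(1+2j)^6=117+44j\equiv5j\pmod{13},$$

so $\operatorname{dist}(I,W)\le6$ in $X_{5,13}$. With the full count $n=2184$, the right side of (1) would exceed $6$, because $2184^2/2>5^9$.

I do not know whether (1) holds for every bipartite $X$ with $n=q^3-q$. That variant is not proved in [S], and I do not claim it in general. Our method does give it whenever $q$ has a small quadratic non-residue.

**Proposition 3.** *Let $X$ be bipartite, and let $r$ be the least positive quadratic non-residue modulo $q$. Then $p^D>pq^4/(4r)$. In particular, (1) holds with $n=q^3-q$ whenever $p\ge2^{4/3}r$.*

*Proof.* By Lagrange's four-square theorem, $r$ is a sum of four squares. Since $r$ is prime, it is not divisible by $4$, so these squares do not all have the same parity. Hence there are quaternions $u,u'$ of norm $r$ whose real parts are odd and even, respectively.

A walk of length $\ell$ to $M(u)$ or $M(u')$ satisfies $p^\ell\equiv\lambda^2r\pmod q$ for a unit $\lambda$, so $\ell$ is odd. Pad shortest walks to these two vertices to a common odd length $\ell_1\le D$, and call their products $x,x'$. By (2), $\langle x,u\rangle$ is odd and $\langle x',u'\rangle$ is even. So (3) and the Lemma give $p^{\ell_1}>q^4/(4r)$.

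The proof of Theorem 1 gives an even $\ell_0\le D$ with $p^{\ell_0}>q^4/4$. Since $\ell_0\neq\ell_1$, we have $D\ge1+\min(\ell_0,\ell_1)$, which proves the first claim. If $p\ge2^{4/3}r$, then $p^D>2^{-2/3}q^4>2^{-2/3}(q^3-q)^{4/3}$, which is the second. ∎
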